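\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ko}{K_{\rm osc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[An optimal bound for surface diffusion flow]{An optimal energy bound for the surface diffusion flow of multiply winding curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed plane curve with rotation number $n\geq1$ and rotational symmetry of order $m>n$ converges under the surface diffusion flow to an $n$-fold circle whenever $\cL\int\kappa^2ds\leq4\pi^2m^2$, where $\cL$ is the length. The constant $4\pi^2$ is best possible. For $4/5\leq(n/m)^2<1$ we identify the exact threshold for blow-up. We also construct singular solutions of positive area with almost minimal isoperimetric ratio, and global solutions with any admissible isoperimetric ratio.
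\end{abstract}

\maketitle

\section{Introduction}

Multiply covered circles are unstable under the surface diffusion flow, but enough rotational symmetry makes them stable. In this paper we first ask how far from a circle a symmetric curve may start, in terms of its bending energy, and answer this with an optimal constant. We then study curves whose energy is large.

\subsection{The optimal bound}

The surface diffusion flow of closed plane curves, or curve diffusion flow, is
\begin{equation}\label{CDF}\tag{CDF}
\partial_t\gamma=-(\partial_s^2\kappa)\nu,\qquad\gamma(\cdot,0)=\gamma_0,
\end{equation}
where $s$ is arclength, $\nu$ the unit normal and $\kappa$ the signed curvature. We write $T(\gamma_0)$ for the maximal existence time, $\cL$ for length and $\cA$ for signed area, and we put $I:=\cL^2/(4\pi\cA)$ when $\cA>0$. For positive integers $n,m$, let $A_{n,m}$ be the set of smooth immersions $\gamma:\mathbb{R}/\mathbb{Z}\to\mathbb{C}$ of rotation number $n$ such that $\gamma(x+1/m)=e^{2\pi\ii n/m}\gamma(x)$. With $\bar\kappa=2\pi n/\cL$, the oscillation of curvature is
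\[
\Ko(\gamma):=\cL\int_\gamma(\kappa-\bar\kappa)^2ds=\cL\int_\gamma\kappa^2ds-4\pi^2n^2.
\]
Our main object is the threshold for blow-up,
\[
K^*(n,m):=\inf\{\Ko(\gamma_0)\mid\gamma_0\in A_{n,m},\ T(\gamma_0)<\infty\}.
\]

The stability of simple circles goes back to \cite{EG,EMS}, and Wheeler \cite{W13} gave an explicit smallness condition. Following an idea of Chou \cite{Chou}, Miura and Okabe \cite[Theorem 1.2]{MO} proved global existence and convergence in $A_{n,m}$, $n\leq m$, under the hypotheses
\[
\Ko(\gamma_0)\leq K,\qquad I(\gamma_0)\leq n\,e^{K/(8\pi^2n^2)},
\]
where $K$ is at most an explicit constant smaller than $1/(18n^2)$. Miura \cite{M} extended this to flows of other orders and observed that the second hypothesis can be dropped if the first is strengthened. Miura and Wheeler \cite{MW} determined which circles are stable for a family of flows containing \eqref{CDF}, with a non-explicit smallness condition. See also \cite{GM} for arcs in cones.

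Our first result replaces the small constant by the optimal one.

\begin{theorem}\label{thm:1}
Let $1\leq n<m$ and $\gamma_0\in A_{n,m}$. Suppose that
\begin{equation}\label{eq:main}
\cL(\gamma_0)\int_{\gamma_0}\kappa^2ds\leq4\pi^2m^2,\quad\text{that is,}\quad\Ko(\gamma_0)\leq4\pi^2(m^2-n^2).
\end{equation}
Then $T(\gamma_0)=\infty$, and the solution converges smoothly, up to reparametrization, to an $n$-fold circle of area $\cA(\gamma_0)$. Moreover,
\begin{equation}\label{eq:two}
4\pi^2(m^2-n^2)\leq K^*(n,m)<4\pi^2(m-n)(3m-n).
\end{equation}
In particular, in neither form of \eqref{eq:main} can $4\pi^2$ be replaced by a larger constant independent of $n$ and $m$.
\end{theorem}

Thus it suffices that $\gamma_0$ has no more bending energy than an $m$-fold circle of the same length. Such a curve need not look like a circle. For example, the four-leaved rose $r=\sin2\theta$ lies in $A_{3,4}$, and numerical quadrature gives $\cL\int\kappa^2ds\approx4\pi^2\times12.33$, well within \eqref{eq:main}; compare the simulation in \cite[Figure 2]{EMS}.

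The two bounds in \eqref{eq:two} have ratio $(3m-n)/(m+n)$, which is less than $3$ and tends to $1$ as $n/m\to1$. The upper bound comes from curves of zero area. Our second result says that, in a range of size $m^2$, the area is the only obstruction.

\begin{theorem}\label{thm:2}
Let $1\leq n\leq m$ and $\gamma_0\in A_{n,m}$. Suppose that $\Ko(\gamma_0)\leq\frac45\pi^2m^2$, or else that $(n/m)^2\geq\frac45$ and $\Ko(\gamma_0)\leq\frac43\pi^2m^2$. Then
\[
T(\gamma_0)=\infty\quad\Longleftrightarrow\quad\cA(\gamma_0)>0 .
\]
If $\frac45\leq(n/m)^2<1$, then
\begin{equation}\label{eq:exact}
K^*(n,m)=\inf\{\Ko(\gamma)\mid\gamma\in A_{n,m},\ \cA(\gamma)\leq0\}.
\end{equation}
\end{theorem}

This contains the existence and convergence statements of \cite[Theorem 1.2]{MO} for all $n\leq m$. For $n=m$ the area condition is automatic. In particular, every curve of rotation number one with $\Ko\leq4\pi^2/3$ converges to a circle. For $n>m$ one has $K^*(n,m)=0$ (Remark \ref{rem:rest}). When $(n/m)^2<4/5$ or $n=m$ we determine $K^*(n,m)$ only up to a bounded factor, and we do not know whether \eqref{eq:exact} holds.

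The proofs rest on Fourier series. These were used for isoperimetric quantities in \cite{NN,W22}, following Hurwitz, and for the quadratic part of $\frac{d}{dt}\Ko$ in \cite{AW,MW}. The new ingredient is an estimate of the cubic and quartic parts which is sharp to leading order. It shows that \eqref{eq:main} is preserved when $(n/m)^2<4/5$. For larger $n/m$ we use in addition that positive area limits the first Fourier mode of the curvature, which is the only weakly damped one.

\subsection{Curves of large energy}

One may hope that, for $n\leq m$, positive area alone implies global existence, or at least that $I\approx n$ does. Both statements are false. The next theorem gives the correct balance between $\Ko$ and $I$, up to a universal factor.

\begin{theorem}\label{thm:3}
Let $1\leq n\leq m$.
\begin{enumerate}
\item[(i)] If $\gamma_0\in A_{n,m}$ has positive area and
\[
\Bigl(1-\sqrt{n/I(\gamma_0)}\Bigr)\bigl(\Ko(\gamma_0)+4\pi^2n^2\bigr)<2\pi^2m^2,
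\]
then $T(\gamma_0)=\infty$.
\item[(ii)] For every $\eta\in(0,1]$ there is $\gamma_0\in A_{n,m}$ of positive area with
\[
I(\gamma_0)\leq(1+\eta)n,\qquad\Ko(\gamma_0)\leq2^{14}m^2/\eta,\qquad T(\gamma_0)<\infty .
\]
\end{enumerate}
\end{theorem}

Part (ii) also shows that the order $m^2$ in Theorem \ref{thm:2} is optimal for every $n\leq m$. The blow-up criteria of \cite{Chou,M}, namely $\cA\leq0$ or $I<n$, do not apply to these curves. Part (i) follows from a new monotone quantity. A scale-invariant product of energy and dissipation plays a similar role for the Mullins--Sekerka flow in \cite{COW}.

Finally, we give two results without any restriction on $\Ko$.

\begin{theorem}\label{thm:4}
Let $1\leq n\leq m$.
\begin{enumerate}
\item[(i)] There is a universal $c_0>0$ such that $T(\gamma_0)=\infty$ whenever $\gamma_0\in A_{n,m}$ and $\int_{\gamma_0}|\kappa|ds\leq c_0m$. In particular, this holds for all locally convex curves in $A_{n,m}$ if $m\geq2\pi n/c_0$.
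\item[(ii)] For every $I_0\geq n$ there is $\gamma_0\in A_{n,m}$ with $I(\gamma_0)=I_0$ and $T(\gamma_0)=\infty$.
\end{enumerate}
\end{theorem}

Miura \cite[Remark 1.4]{M} asked whether every length, area and rotation number with $\cL^2\geq4\pi n\cA>0$ occur for the initial curve of some global solution. Part (ii) answers this affirmatively for \eqref{CDF}. Its proof combines an estimate for Lipschitz data, in the manner of Koch and Lamm \cite{KL}, with repeated corrugation, as in the Nash--Kuiper construction.

Section \ref{sec:2} collects notation and known results. Section \ref{sec:3} proves the two key inequalities, and Section \ref{sec:4} proves the theorems. The estimate for Lipschitz data is given in Appendix \ref{sec:A}.

\section{Preliminaries}\label{sec:2}

Our conventions are $\nu=\ii\gamma_s$, $\gamma_{ss}=\kappa\nu$ and $\cA=\frac12\int\operatorname{Im}(\bar\gamma\gamma_s)ds$. We use the following known facts.

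\begin{enumerate}
\item[(F1)] A smooth immersed $\gamma_0$ generates a unique maximal smooth solution. On compact time intervals it depends continuously on $\gamma_0$ in $C^{2,1/2}$ \cite[Theorem 1.1]{EMS}. The area and the class $A_{n,m}$ are preserved \cite[Section 4]{MO}.
\item[(F2)] If $\int\kappa^2ds$ is bounded on $[0,T)$, then $T=\infty$ \cite[Theorem 3.1]{DKS}.
\item[(F3)] If $T=\infty$ and the rotation number is $n\geq1$, then $\cL^2\geq4\pi n\cA>0$ at all times, and the solution converges smoothly, up to reparametrization, to an $n$-fold circle \cite[Theorem 1.1]{M}; see also \cite{Chou,W22}.
\end{enumerate}
From $\partial_tds=\kappa\kappa_{ss}ds$ and $\partial_t\kappa=-\kappa_{ssss}-\kappa^2\kappa_{ss}$ we also have
\begin{equation}\label{eq:evol}
\frac{d}{dt}\cL=-\int\kappa_s^2ds,\qquad\frac{d}{dt}\int\kappa^2ds=3\int\kappa^2\kappa_s^2ds-2\int\kappa_{ss}^2ds.
\end{equation}

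Let $1\leq n\leq m$, and put
\[
\omega:=n/m,\qquad\varepsilon:=1-\omega^2.
\]
Given $\gamma\in A_{n,m}$, we rescale it so that $\cL=2\pi m$ and parametrize it by arclength. Then
\[
\gamma'=e^{\ii(\omega s+\varphi)},\qquad\kappa=\omega+u,\qquad u=\varphi',
\]
where $\varphi$ is $2\pi$-periodic. Let $\av{\cdot}$ denote the mean over a period. Write $u=\sum_{j\neq0}\hat u_je^{\ii js}$, set $a_j:=\sqrt2|\hat u_j|$ for $j\geq1$, and define
\begin{gather*}
k:=\av{u^2}=\sum a_j^2,\qquad g:=\av{(u')^2}=\sum j^2a_j^2,\\
d:=\av{(u'')^2}-g=\sum j^2(j^2-1)a_j^2 .
\end{gather*}
These quantities always refer to the rescaled curve. Note that $\Ko=4\pi^2m^2k$, so \eqref{eq:main} reads $k\leq\varepsilon$.

We also write $e^{\ii\varphi}=\sum w_je^{\ii js}$. Parseval's identity gives
\begin{equation}\label{eq:mom}
\sum|w_j|^2=1,\qquad\sum j|w_j|^2=\av{u}=0,\qquad\sum j^2|w_j|^2=k.
\end{equation}
If $\omega<1$, the symmetry of $\gamma$ forces
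\begin{equation}\label{eq:curve}
\gamma(s)=\sum_j\frac{w_j}{\ii(j+\omega)}e^{\ii(j+\omega)s}.
\end{equation}
Conversely, every smooth $2\pi$-periodic $\varphi$ defines a curve in $A_{n,m}$ by this formula. If $\omega=1$, then $w_{-1}=0$, and \eqref{eq:curve} holds up to translation; here and below the term $j=-1$ is then omitted. It follows that
\begin{equation}\label{eq:delta}
\frac{4\pi n\cA}{\cL^2}=\sum_j\frac{\omega|w_j|^2}{j+\omega},\qquad\delta:=1-\frac{4\pi n\cA}{\cL^2}=\sum_j\frac{j|w_j|^2}{j+\omega}.
\end{equation}
Every term of the last sum is nonnegative. This recovers the inequality $\cL^2\geq4\pi n\cA$ of \cite[Theorem 1.1]{MO}. Combining it with (F2), we obtain
\begin{equation}\label{eq:crit}
\cA(\gamma_0)>0\quad\text{and}\quad\sup_{t<T}\Ko(\gamma(t))<\infty\quad\Longrightarrow\quad T=\infty.
\end{equation}

\begin{lemma}\label{lem:area}
If $\omega<1$ and $k\leq\varepsilon$, or if $\omega=1$ and $k<2$, then $\cA>0$.
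\end{lemma}

\begin{proof}
We must show that $\delta<1$. For $\omega<1$, \eqref{eq:mom} and \eqref{eq:delta} give
\[
k-\varepsilon\delta=\sum_j\Bigl(j(j-\omega)-\frac{\varepsilon j}{j+\omega}\Bigr)|w_j|^2=\sum_{|j|\geq2}\frac{j(j^2-1)}{j+\omega}|w_j|^2.
\]
If the right side is positive, then $\delta<1$. Otherwise $e^{\ii\varphi}$ is a trigonometric polynomial of modulus one, and hence a monomial. Since $\varphi$ is periodic, it is then constant and $\delta=0$. For $\omega=1$ we have $j/(j+1)\leq j^2/2$ for all $j\neq-1$, so $\delta\leq k/2$.
\end{proof}

\section{The key inequalities}\label{sec:3}

\subsection{The nonlinear terms}

The following estimate holds for any smooth $2\pi$-periodic $u$ of mean zero.

\begin{proposition}\label{prop:key}
For every $\omega\geq0$,
\[
6\omega\av{u(u')^2}+3\av{u^2(u')^2}\leq\frac32kg+\frac58kd+\frac32\sqrt{(6\omega^2k+k^2)gd}.
\]
\end{proposition}

\begin{proof}
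Integration by parts and symmetrization give
\begin{align*}
6\av{u(u')^2}&=-3\av{u^2u''}=\sum_{j_1+j_2+j_3=0}(j_1^2+j_2^2+j_3^2)\,\hat u_{j_1}\hat u_{j_2}\hat u_{j_3},\\
3\av{u^2(u')^2}&=-\av{u^3u''}=\frac14\sum_{j_1+\dots+j_4=0}(j_1^2+\dots+j_4^2)\,\hat u_{j_1}\cdots\hat u_{j_4}.
\end{align*}
We take absolute values and sort the terms by the signs of the indices. The first sum has six sign patterns. The second has six patterns with two positive indices, and eight with one or three. From now on all indices are positive, and
\[
W_{ij}:=\tfrac12(i^2+j^2),\qquad Q_{ijp}:=i^2+j^2+p^2 .
\]
The left side of the assertion is at most $\frac32S_1+S_2$, where
\begin{gather*}
S_1:=\sum_{l\geq2}\Bigl(\sum_{i+j=l}W_{ij}a_ia_j\Bigr)\Bigl(\sum_{i+j=l}a_ia_j\Bigr),\qquad S_2:=\sum_{l\geq2}a_l(X_l+Y_l),\\
X_l:=3\sqrt2\,\omega\sum_{i+j=l}(i^2+ij+j^2)a_ia_j,\qquad Y_l:=\frac12\sum_{i+j+p=l}(l^2+Q_{ijp})a_ia_ja_p .
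\end{gather*}

\emph{Step 1: Estimate of $S_1$.}
Let $\Omega_{ij}:=\frac1{24}\bigl(5(i^4+j^4)+7(i^2+j^2)\bigr)$, so that
\[
\sum_{i,j}\Omega_{ij}a_i^2a_j^2=kg+\tfrac5{12}kd .
\]
Apply the Cauchy--Schwarz inequality to both factors in $S_1$. This gives $S_1\leq kg+\frac5{12}kd$, provided that
\[
\Pi_l:=\Bigl(\sum_{i+j=l}\frac{W_{ij}^2}{\Omega_{ij}}\Bigr)\Bigl(\sum_{i+j=l}\frac1{\Omega_{ij}}\Bigr)\leq1\qquad\text{for all }l\geq2 .
\]
For $l\leq8$ we compute directly:
\[
\begin{array}{c|l|l}
l&\Omega_{i,l-i}\ \ (1\leq i\leq l/2)&\Pi_l\\ \hline
2&1&=1\\
3&5&=1\\
4&20,\ 9&<0.91\\
5&58.5,\ 24&<0.71\\
6&138,\ 62.5,\ 39&<0.56\\
7&281,\ 142,\ 77.5&<0.45\\
8&515,\ 285,\ 157,\ 116&<0.36
\end{array}
\]
For $l\geq9$ we use $W_{ij}^2\leq\frac12(i^4+j^4)\leq\frac{12}5\Omega_{ij}$ and $\Omega_{ij}\geq5l^4/192$. These give $\Pi_l\leq92.16\,(l-1)^2/l^4<1$.

\emph{Step 2: Estimate of $S_2$.}
Define $\xi_l,\zeta_l\geq0$ by
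\[
\xi_l^2:=\sum_{i+j=l}W_{ij}a_i^2a_j^2,\qquad\zeta_l^2:=\sum_{i+j+p=l}\tfrac13Q_{ijp}a_i^2a_j^2a_p^2 .
\]
Then $\sum\xi_l^2=kg$ and $\sum\zeta_l^2=k^2g$. We have $i^2+ij+j^2\leq3W_{ij}$ and
\[
\sum_{i+j=l}(i^2+ij+j^2)=\tfrac16l(l-1)(5l-1).
\]
Hence the Cauchy--Schwarz inequality gives
\[
X_l^2\leq9\omega^2l(l-1)(5l-1)\,\xi_l^2 .
\]
Next, if $i+j+p=l$, then $l^2/3\leq Q_{ijp}\leq l^2$, so that $(l^2+Q_{ijp})^2/Q_{ijp}\leq16l^2/3$. There are $(l-1)(l-2)/2$ such triples, and therefore
\[
Y_l^2\leq2l^2(l-1)(l-2)\,\zeta_l^2 .
\]
One more application of the Cauchy--Schwarz inequality yields
\[
\frac{(X_l+Y_l)^2}{l^2(l^2-1)}\leq\Bigl(\frac{2(5l-1)}{3l(l+1)}+\frac{8(l-2)}{9(l+1)}\Bigr)\Bigl(\frac{27}2\omega^2\xi_l^2+\frac94\zeta_l^2\Bigr).
\]
The first factor on the right equals $1-\frac{(l-2)(l-3)}{9l(l+1)}$, which is at most $1$. Consequently
\[
S_2^2\leq d\sum_{l\geq2}\frac{(X_l+Y_l)^2}{l^2(l^2-1)}\leq\frac94(6\omega^2k+k^2)gd .
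\]
Together with Step 1, this proves the assertion.
\end{proof}

\subsection{The first mode}

We next show that a curve of nonnegative area cannot carry too much of its energy in the first mode. Put $\alpha:=a_1$ and $\beta:=\sqrt{k-\alpha^2}$. We write $J_\mu$ for the Bessel functions, so that $e^{\ii a\sin s}=\sum_jJ_j(a)e^{\ii js}$.

\begin{proposition}\label{prop:first}
If $\gamma\in A_{n,m}$, $\cA(\gamma)\geq0$ and $k\leq1/3$, then
\begin{equation}\label{eq:first}
\alpha\Bigl(1-\frac{\alpha^2}4-0.36\,\beta\Bigr)-0.18\,\beta^2\leq\sqrt\varepsilon .
\end{equation}
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:min}
2\min\{|w_1|^2,|w_{-1}|^2\}\leq\varepsilon .
\end{equation}
For $\omega=1$ this holds because $w_{-1}=0$. For $\omega<1$ it follows from
\[
1\geq\delta\geq\frac{|w_1|^2}{1+\omega}+\frac{|w_{-1}|^2}{1-\omega}.
\]

After shifting $s$ and rotating the curve, we may write $\varphi=a\sin s+\psi$, where $a=\sqrt2\alpha<1$ and $\psi$ contains only the modes $l\geq2$. Then $\av{\psi^2}\leq\beta^2/4$ and $|\av{\psi\sin ls}|\leq a_l/(\sqrt2\,l)$. Let $\chi_\pm:=a\sin s\mp s$. We have $\operatorname{Re}w_{\pm1}=\av{\cos(\chi_\pm+\psi)}$ and $\av{\cos\chi_\pm}=\pm J_1(a)$. By Taylor's formula,
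\[
|w_{\pm1}|\geq J_1(a)-|\av{\psi\sin\chi_\pm}|-\beta^2/8 .
\]
For $0\leq a\leq1$, the power series of $J_l$ gives $0\leq J_l(a)\leq(a/2)^l/l!$ and $J_1(a)\geq a/2-a^3/16$. The function $\sin\chi_\pm$ is a sine series, in which the coefficient of $\sin ls$ has modulus at most
\[
J_{l-1}(a)+J_{l+1}(a)=\frac{2l}aJ_l(a)\leq\frac{(a/2)^{l-1}}{(l-1)!}.
\]
Since $(a/2)^2\leq1/6$, it follows that
\[
|\av{\psi\sin\chi_\pm}|\leq\frac\beta{\sqrt2}\Bigl(\sum_{l\geq2}\frac{(a/2)^{2l-2}}{(l!)^2}\Bigr)^{1/2}\leq1.01\,\frac{\alpha\beta}4 .
\]
Thus both $\sqrt2|w_1|$ and $\sqrt2|w_{-1}|$ are at least the left side of \eqref{eq:first}. Now use \eqref{eq:min}.
\end{proof}

\section{Curve diffusion flow}\label{sec:4}

\subsection{Global existence}

The inequalities of Section \ref{sec:3} produce invariant regions for the flow.

\begin{proposition}\label{prop:inv}
Let $\gamma$ solve \eqref{CDF} with $\gamma_0\in A_{n,m}$, where $1\leq n\leq m$.
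\begin{enumerate}
\item[(a)] If $\varepsilon>1/5$, then the condition $k\leq\varepsilon$ is preserved.
\item[(b)] If $\varepsilon\leq1/5$ and $\cA(\gamma_0)\geq0$, then the condition $k\leq1/3$ is preserved.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to show that $\frac{d}{dt}\Ko<0$ at any time when $k$ equals the stated bound. By scaling we may assume that $\cL=2\pi m$ at that time. Then \eqref{eq:evol} gives $\frac{d}{dt}\Ko=\cL^2\Phi$, where
\begin{align*}
\Phi&=3\av{(\omega+u)^2(u')^2}-2\av{(u'')^2}-(\omega^2+k)g\\
&=-2\varepsilon g-2d-kg+6\omega\av{u(u')^2}+3\av{u^2(u')^2}.
\end{align*}
Put $\sigma:=d/g$. By Proposition \ref{prop:key},
\begin{equation}\label{eq:Phi}
\frac\Phi g\leq-2\varepsilon+\frac k2+\frac32\sqrt{(6\omega^2k+k^2)\sigma}-\Bigl(2-\frac{5k}8\Bigr)\sigma .
\end{equation}

(a) Setting $k=\varepsilon$ and maximizing over $\sigma\geq0$, we obtain
\[
\frac\Phi g\leq-\frac{3\varepsilon}2+\frac{9\varepsilon(6-5\varepsilon)}{2(16-5\varepsilon)}=\frac{3\varepsilon(1-5\varepsilon)}{16-5\varepsilon}<0 .
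\]

(b) For $k=1/3$, the right side of \eqref{eq:Phi} is
\[
f(\sigma,\varepsilon):=\frac16-2\varepsilon+\frac12\sqrt{(19-18\varepsilon)\sigma}-\frac{43}{24}\sigma .
\]
This decreases in $\varepsilon$, and it decreases in $\sigma$ for $\sigma\geq1$. Since $d\geq4(g-k)$ and $g-k\geq3\beta^2$, we have
\[
\sigma\geq\frac{12\beta^2}{k+3\beta^2}.
\]
Along $\alpha^2+\beta^2=1/3$, the left side of \eqref{eq:first} decreases in $\beta$. It exceeds $0.401$ at $\beta^2=1/12$, and it exceeds $0.449>\sqrt{1/5}$ at $\beta^2=2/45$. As the area is preserved, Proposition \ref{prop:first} applies and leaves two cases.

If $\varepsilon\leq\frac4{25}$, then $\beta^2\geq\frac1{12}$. Hence $\sigma\geq\frac{12}7$ and $\Phi/g\leq f(\frac{12}7,0)<-0.05$.

If $\frac4{25}<\varepsilon\leq\frac15$, then $\beta^2\geq\frac2{45}$. Hence $\sigma\geq\frac87$ and $\Phi/g\leq f(\frac87,\frac4{25})<-0.05$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
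By Lemma \ref{lem:area}, $\cA(\gamma_0)>0$. Proposition \ref{prop:inv} gives $k\leq\max\{\varepsilon,1/3\}$ on $[0,T)$. Hence $T=\infty$ by \eqref{eq:crit}, and the solution converges by (F3).

For the upper bound in \eqref{eq:two}, consider the curve \eqref{eq:curve} with $\varphi=a\sin s$. It has $k=a^2/2$ and $w_j=J_j(a)$. The sum rule \cite{New}
\[
\sum_{j\in\mathbb{Z}}\frac{J_j(a)^2}{j+\omega}=\frac\pi{\sin\pi\omega}J_\omega(a)J_{-\omega}(a)
\]
and \eqref{eq:delta} show that $\cA=0$ when $a$ is the first positive zero of $J_{-\omega}$. This curve has $T<\infty$ by (F3). For $\mu>-1$, the positive zeros $z$ of $J_\mu$ satisfy Rayleigh's formulas \cite[\S15.51]{Wat}
\[
\sum z^{-4}=\frac1{16(\mu+1)^2(\mu+2)},\qquad\sum z^{-6}=\frac1{32(\mu+1)^3(\mu+2)(\mu+3)}.
\]
The square of the first zero is less than the quotient of these sums, which is $2(\mu+1)(\mu+3)$. Therefore our curve satisfies
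\begin{equation}\label{eq:ex}
\cA=0,\qquad k<(1-\omega)(3-\omega).
\end{equation}
This proves \eqref{eq:two}. Taking $n=m-1\to\infty$ shows that $4\pi^2$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Positive area is necessary by (F3). Conversely, suppose that $\cA(\gamma_0)>0$. If $\varepsilon>1/5$, the hypothesis gives $k\leq1/5<\varepsilon$, and Theorem \ref{thm:1} applies. If $\varepsilon\leq1/5$, it gives $k\leq1/3$, and we use Proposition \ref{prop:inv}(b) and \eqref{eq:crit}.

Now let $0<\varepsilon\leq1/5$, and let $K^0$ be the right side of \eqref{eq:exact}. By (F3), $K^*(n,m)\leq K^0$. Since $(1-\omega)(3-\omega)<1/3$, the example \eqref{eq:ex} gives $K^0<\frac43\pi^2m^2$. A curve with $\Ko<K^0$ has positive area, and so it has $T=\infty$ by the first part. Hence $K^*(n,m)\geq K^0$.
\end{proof}

\begin{remark}\label{rem:rest}
For $n=m$, Lemma \ref{lem:area}, Theorem \ref{thm:2} and the inclusion $A_{m,2m}\subset A_{m,m}$ give $\frac43\pi^2m^2\leq K^*(m,m)<20\pi^2m^2$. For $n>m$, the curves $e^{2\pi\ii nx}+\tau e^{2\pi\ii(n-m)x}$ belong to $A_{n,m}$ for small $\tau$ and satisfy
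\[
\cL^2-4\pi n\cA=-2\pi^2(n^2-m^2)\tau^2+O(\tau^4).
\]
They blow up by (F3), so $K^*(n,m)=0$. This is the instability found by Chou \cite{Chou}.
\end{remark}

\subsection{A monotone quantity and a blow-up criterion}

In this subsection $\ell:=\cL/m$, and the integrals
\[
E:=\int\kappa^2,\qquad G:=\int\kappa_s^2,\qquad H:=\int\kappa_{ss}^2,\qquad P:=\int\kappa^2\kappa_s^2
\]
are taken with respect to arclength over one period.

\begin{lemma}\label{lem:mono}
Along any solution in $A_{n,m}$, the quantity $2\pi^2/E-\ell$ is nondecreasing.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:P}
P\leq\frac2{3\pi}E\sqrt{GH}.
\end{equation}
Granting this, \eqref{eq:evol} gives
\[
E'=3P-2H\leq\frac{E^2G}{2\pi^2}=-\frac{E^2\ell'}{2\pi^2},
\]
which is the assertion.

For a smooth periodic function $v$ with a zero, Sz.-Nagy's inequality \cite{Nagy} states that
\begin{equation}\label{eq:Nagy}
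\|v^{p+1}\|_2\leq\frac{p+2}{2\pi}\|v\|_p^p\,\|v_s\|_2\qquad(p=1,2).
\end{equation}
(This is Wirtinger's inequality for $|v|^{1+p/2}$ in the variable $dy=|v|^pds$.) If $\kappa$ has a zero, then \eqref{eq:P} follows from $3P=-\int\kappa^3\kappa_{ss}$ and \eqref{eq:Nagy} with $p=2$.

Otherwise, write $\kappa=\mu+v$ with $\mu=\min\kappa>0$. Then
\[
P=\int v^2v_s^2+2\mu\int vv_s^2+\mu^2G,\qquad E=\int v^2+2\mu\int v+\mu^2\ell,
\]
and we compare these term by term. The first terms are handled as above. For the last terms, Wirtinger's inequality gives $G\leq\frac\ell{2\pi}\sqrt{GH}$. For the middle terms we integrate by parts as in \cite{Ber}: for $V>0$ and $\lambda\in\mathbb{R}$,
\[
0\leq\int\Bigl(V_{ss}+\lambda V^2-\frac{2V_s^2}{3V}\Bigr)^2=\int V_{ss}^2+\lambda^2\int V^4-\frac{16}3\lambda\int VV_s^2 .
\]
Take $V=v+\tau$, let $\tau\downarrow0$, and optimize in $\lambda$. With \eqref{eq:Nagy} for $p=1$, this gives
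\[
\int vv_s^2\leq\frac38\|v^2\|_2\sqrt H\leq\frac9{16\pi}\sqrt{GH}\int v .
\]
Both $\frac1{2\pi}$ and $\frac9{16\pi}$ are less than $\frac2{3\pi}$, so \eqref{eq:P} follows.
\end{proof}

Next, suppose that $\gamma\in A_{n,m}$ also satisfies $\gamma(-x)=\overline{\gamma(x)}$. Measure $s$ from $x=0$. Then $\kappa$ is even, so $\varphi-\varphi(0)$ is odd, and
\[
Z(\gamma):=\av{e^{\ii(\varphi-\varphi(0))}}=\av{\cos(\varphi-\varphi(0))}
\]
is a real number with $|Z|=|w_0|$.

\begin{lemma}\label{lem:blow}
Let $1\leq n\leq m$, and let $\gamma_0\in A_{n,m}$ satisfy $\gamma_0(-x)=\overline{\gamma_0(x)}$. If $\cA(\gamma_0)>0$, $I(\gamma_0)<n+m$ and $Z(\gamma_0)<0$, then $T(\gamma_0)<\infty$.
\end{lemma}

\begin{proof}
By uniqueness, the reflection symmetry is preserved. Hence $Z(\gamma(t))$ is defined and continuous in $t$. If it vanished, then $w_0=0$, and \eqref{eq:delta} would give $n/I\leq\omega/(1+\omega)$, that is, $I\geq n+m$. This is impossible because $I$ is nonincreasing. Thus $Z$ stays negative. On the other hand, $T=\infty$ would imply $k\to0$ by (F3), and hence $Z\to1$.
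\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
(i) Let $\ell_\infty:=\sqrt{4\pi n\cA(\gamma_0)}/m$, so that $\ell(t)\geq\ell_\infty$. The hypothesis says that $(\ell(0)-\ell_\infty)E(0)<2\pi^2$. By Lemma \ref{lem:mono},
\[
\frac{2\pi^2}{E(t)}\geq\frac{2\pi^2}{E(0)}-\ell(0)+\ell_\infty>0 .
\]
So $E$ is bounded, and (F2) applies.

(ii) We work in $A_{n,2m}\subset A_{n,m}$, so that now $\omega=n/(2m)\leq1/2$. Let $r:=\pi\eta/32$. Choose a smooth odd $2\pi$-periodic function $\varphi$ with $\varphi=\pi$ on $[r,\pi-r]$ and $|\varphi'|\leq4/r$. Let $\gamma_0$ be $\ii$ times the curve \eqref{eq:curve}. The $w_j$ are real, so $\gamma_0(-s)=\overline{\gamma_0(s)}$.

We have $e^{\ii\varphi}=-1$ outside a fraction $2r/\pi$ of the period. Hence $Z(\gamma_0)\leq-1+\eta/8<0$ and $k\leq32/(\pi r)$. The latter gives $\Ko=4\pi^2(2m)^2k\leq2^{14}m^2/\eta$. Since $j/(j+\omega)\leq2$ for all $j$, \eqref{eq:delta} gives $\delta\leq2(1-Z^2)\leq\eta/2$. Therefore $\cA(\gamma_0)>0$ and $I(\gamma_0)\leq(1+\eta)n<n+2m$. Lemma \ref{lem:blow}, with $2m$ in place of $m$, completes the proof.
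\end{proof}

\subsection{Lipschitz perturbations}

Let $\Gamma$ be a smooth closed immersed curve with arclength parameter $x$, unit normal $N$ and curvature $h$. We describe a normal graph $\Gamma+\rho N$ with small $|h\rho|$ by the function
\[
z:=\rho-\tfrac12h\rho^2 .
\]
Its signed area is $\cA(\Gamma)-\int z\,dx$. The following estimate is proved in Appendix \ref{sec:A}.

\begin{proposition}\label{prop:rough}
There are universal constants $\eta_0,C>0$ with the following property. Suppose that $\|h\|_{C^3}\leq\eta_0$, and let $\gamma_0$ be the graph over $\Gamma$ described by a smooth function $z_0$ with $\|z_0\|_{C^1}\leq\eta_0$. Then $T(\gamma_0)>1$, the solution is a graph over $\Gamma$ for $t\leq1$, and
\[
\|z(\cdot,1)\|_{C^{2,1/2}}\leq C\bigl(\|z_0\|_\infty+\|h''\|_\infty\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:4}]
(i) Scale $\gamma_0$ to have length $m$, and parametrize it by arclength. We have $2\pi\omega\leq c_0$, and the tangent angle varies by at most $c_0$ on any interval of length $1$. Hence
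\[
(e^{2\pi\ii\omega}-1)\gamma_0(s)=\int_s^{s+1}\gamma_0'=\gamma_0'(s)(1+O(c_0)),
\]
with a universal implied constant. For small $c_0$ it follows that $\gamma_0\neq0$ and $\gamma_0'/\gamma_0=2\pi\ii\omega(1+O(c_0))$. Writing $\gamma_0=re^{\ii\vartheta}$, we find
\[
\vartheta'=2\pi\omega(1+O(c_0)),\qquad1/r=2\pi\omega(1+O(c_0)),\qquad r'=O(c_0).
\]
Here $r$ is $1$-periodic. The angle between $\gamma_0'$ and $\gamma_0$ stays close to $\pi/2$, so $\vartheta$ increases by $2\pi n$ in total. Thus $\gamma_0$ is a graph over the $n$-fold circle of radius $r(0)$, with $h$ constant and $|h|+\|z_0\|_{C^1}=O(c_0)$.

By Proposition \ref{prop:rough}, $\|\kappa\|_\infty=O(c_0)$ at time $1$. Since $\cL\leq m$, the curve $\gamma(1)$ satisfies \eqref{eq:main} if $c_0$ is small. Theorem \ref{thm:1} now applies.

(ii) Let $U:=\{\gamma_0\in A_{n,m}\mid T(\gamma_0)=\infty\}$, and fix $\Gamma\in U$. By (F3), $\cA(\Gamma)>0$, and the solution from $\Gamma$ has $\Ko<\frac45\pi^2m^2$ at some time. By (F1) and Theorem \ref{thm:2}, every curve in $A_{n,m}$ which is sufficiently $C^{2,1/2}$-close to $\Gamma$ also belongs to $U$.

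For large $\lambda$, the curvature $h$ of $\lambda\Gamma$ satisfies $\|h\|_{C^3}=O(\lambda^{-1})$ and $\|h''\|_\infty=O(\lambda^{-3})$. Choose $r\in(0,\lambda^{-3}]$ with $\lambda\cL(\Gamma)/m\in2\pi r\mathbb{Z}$. For $\tau\in[0,1]$, let $\gamma_0^\tau\in A_{n,m}$ be the graph over $\lambda\Gamma$ described by
\[
z_0(x)=\tfrac12\tau\eta_0\,r\sin(x/r).
\]
Proposition \ref{prop:rough} gives $\|z(\cdot,1)\|_{C^{2,1/2}}=O(\lambda^{-3})$, uniformly in $\tau$. Hence $\lambda^{-1}\gamma^\tau(1)$ is a normal graph over $\Gamma$ whose height has $C^{2,1/2}$-norm $O(\lambda^{-3/2})$. For large $\lambda$, it follows that $\gamma_0^\tau\in U$ for all $\tau\in[0,1]$.

All the curves $\gamma_0^\tau$ have area $\lambda^2\cA(\Gamma)$. As $\lambda\to\infty$,
\[
\frac{\cL(\gamma_0^1)}{\lambda\cL(\Gamma)}\to q:=\Bigl\langle\sqrt{1+\tfrac14\eta_0^2\cos^2s}\Bigr\rangle>1 .
\]
By continuity in $\tau$, the set $I(U)$ contains $[I(\Gamma),qI(\Gamma)]$. The number $q$ does not depend on $\Gamma$. Starting from the $n$-fold circle and iterating, we conclude that $I(U)=[n,\infty)$.
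\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:rough}}\label{sec:A}

All functions are regarded as periodic functions on $\mathbb{R}$. No constant below depends on the period.

\emph{Step 1: The equation.}
Put $b:=1-h\rho=\sqrt{1-2hz}$ and $v:=\sqrt{b^2+\rho_x^2}$. The graph has line element $v\,dx$, normal velocity $z_t/v$, and curvature
\[
\kappa=v^{-1}\bigl(h+\partial_x\arctan(\rho_x/b)\bigr).
\]
So \eqref{CDF} becomes $z_t=-\partial_x(\kappa_x/v)$, that is,
\begin{gather*}
z_t+z_{xxxx}=-h''+\partial_x^2F_2+\partial_xF_1,\\
F_2:=z_{xx}+h-\kappa/v,\qquad F_1:=\kappa\,\partial_x(1/v).
\end{gather*}
Let $y:=(h,h',h'',z,z_x)$ and $\mathbf z:=(z,z_x,z_{xx})$. The expressions $\kappa$, $F_2$ and $\partial_x(1/v)$ are affine in $z_{xx}$, with coefficients smooth in $y$ near $0$. The last two vanish when $\mathbf z=0$. Moreover, $F_2=z_{xx}(1-(1+z_x^2)^{-2})$ when $h\equiv0$. Hence there are universal smooth functions $B_1,\dots,B_4$ such that
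\begin{equation}\label{eq:struct}
F_2=B_1(y)\cdot\mathbf z,\qquad\partial_x(1/v)=B_2(y)\cdot\mathbf z,\qquad\kappa=B_3(y)z_{xx}+B_4(y),
\end{equation}
with $B_1(0)=0$ and $B_4(0)=0$.

\emph{Step 2: A linear estimate.}
Let $t_0\leq1$ be a time up to which the solution is a graph. Write $[f]$ for the H\"older seminorm of exponent $1/2$ in $x$, and set
\begin{gather*}
|f|_\mu:=\sup_{0<t\leq t_0}t^{\mu/4}\bigl(\|f(t)\|_\infty+t^{1/8}[f(t)]\bigr),\\
M_\mu:=|z|_0+|z_x|_\mu+|z_{xx}|_{\mu+1}.
\end{gather*}
We claim that, for $\mu=0,1$,
\begin{equation}\label{eq:lin}
M_\mu\leq C\bigl(\|z_0\|_{C^{1-\mu}}+\|h''\|_\infty+|F_2|_{\mu+1}+|F_1|_{\mu+2}\bigr).
\end{equation}
The semigroup $S(t)=e^{-t\partial_x^4}$ is convolution with a rescaled Schwartz function. Therefore
\[
\|\partial_x^jS(t)f\|_\infty\leq Ct^{-j/4}\|f\|_\infty,\qquad[\partial_x^jS(t)f]\leq Ct^{-j/4-1/8}\|f\|_\infty .
\]
For $j\geq1$ we also have $\|\partial_x^jS(t)f\|_\infty\leq Ct^{1/8-j/4}[f]$.

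The first two bounds control the terms containing $z_0$ and $h''$ in Duhamel's formula. The contribution of $F_j$ to $\partial_x^iz$, $0\leq i\leq2$, is
\[
\int_0^t\partial_x^{i+j}S(t-t')F_j(t')\,dt' .
\]
If $i+j\leq3$, the same two bounds show that its supremum norm is at most $Ct^{(1-i-\mu)/4}|F_j|_{\mu+3-j}$, and that its seminorm is at most $t^{-1/8}$ times this quantity. For $i=j=2$, this argument applies to the part $t'<t/2$.

On the remaining part, put $r=t-t'$. By the third bound, the integrand is at most $Cr^{-7/8}[F_2(t')]$. Its increment over a distance $\xi$ is at most
\[
C\min\{r^{-7/8},\xi r^{-9/8}\}[F_2(t')].
\]
The coefficients of $[F_2(t')]$ integrate to at most $Ct^{1/8}$ and $C\xi^{1/2}$, respectively. Since $[F_2(t')]\leq Ct^{-(\mu+1)/4-1/8}|F_2|_{\mu+1}$ for $t'\geq t/2$, this proves \eqref{eq:lin}.

\emph{Step 3: Conclusion.}
We have
\[
|f_1f_2|_{\mu_1+\mu_2}\leq|f_1|_{\mu_1}|f_2|_{\mu_2},\qquad|\mathbf z|_{\mu+1}\leq CM_\mu,\qquad|y|_0\leq C(\eta_0+M_0).
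\]
As long as $\eta_0+M_0$ is below a small universal constant, \eqref{eq:struct} and \eqref{eq:lin} therefore give
\begin{equation}\label{eq:close}
M_\mu\leq C\bigl(\|z_0\|_{C^{1-\mu}}+\|h''\|_\infty\bigr)+C(\eta_0+M_0)M_\mu\qquad(\mu=0,1).
\end{equation}
The quantity $M_0$ is continuous in $t_0$ and tends to $\|z_0\|_{C^1}$ as $t_0\downarrow0$. If $\eta_0$ is small, a continuity argument based on \eqref{eq:close} with $\mu=0$ gives $M_0\leq C\eta_0$ for as long as the solution is a graph and $t_0\leq1$.

This bound keeps the height and slope small, and it bounds the curvature away from $t=0$. By (F2) and the inverse function theorem, the solution therefore exists and remains a graph beyond time $1$. Finally, take $t_0=1$ and $\mu=1$ in \eqref{eq:close}, and absorb the last term. This gives the stated estimate. \qed

\end{document}
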